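\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\tilde{\mathcal{P}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Necessary and sufficient conditions for the convergence\\ of partitions into colonies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

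\begin{abstract}
In a branching process with emigration, every child either lives at the site of its parent or starts a colony on a vacant site. Bertoin gave sufficient conditions for the rescaled partition into colonies to converge as the number of ancestors grows. We solve this limit problem for arbitrary critical or subcritical reproduction laws. We give a necessary and sufficient condition for convergence, and show that the possible limits are exactly the point measures of the marks collected by a marked L\'evy process before a first passage time. We also prove that Bertoin's conditions are necessary and sufficient for the ranked colony sizes to converge in $\ell^1$ to a nonzero limit, and that the whole genealogical forest of colonies then converges in $\ell^1$.
\end{abstract}

\section{Introduction}

Consider a population which reproduces as a Galton--Watson process and has an unlimited supply of vacant sites. A newborn is either a \emph{homebody}, who lives where its parent lived, or a \emph{migrant}, who settles on a vacant site of its own. The individuals who ever live on a given site form a colony, and the list of the colony sizes is the \emph{partition into colonies}. The only datum is the joint law of the numbers $\xi^\h$ and $\xi^\m$ of homebody and migrant children of an individual. This model was studied by Bertoin \cite{Be3} as a discrete relative of the Virgin Island Model \cite{H}. When migrations are read as mutations, it contains the infinite alleles branching process of Griffiths and Pakes \cite{GP}.

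Take a sequence of such models, critical or subcritical, where the $n$th one has $n$ ancestors on distinct sites, and measure colony sizes in units of $\alpha_n$. The main result of \cite{Be3} (Theorem 2 there) assumes that the two random walks counting homebodies and migrants, run for $\alpha_n\gg n$ steps and divided by $n$, converge to a bivariate L\'evy process of infinite variation. Its conclusion is that the partition converges, for the vague topology, to a Poisson measure stopped at a passage time. The genealogy of the colonies is known to converge, in the sense of finite-dimensional distributions, when the law of $\xi^\h+\xi^\m$ is fixed and children migrate independently with a small probability. This is due to Bertoin \cite{Be2} for finite variance and to Blancas and Rivero \cite{BR} for stable domains of attraction; see \cite{BFH,BF} for recent related results with finitely many alleles. Normand \cite{No} adapted the method of \cite{Be3} to migrations forced by a lack of resources. All these works give sufficient conditions, and in all of them migrations are rare.

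Our purpose is to find out exactly when the partition converges, and to what. The answer depends on how much of the population one keeps track of.

\begin{itemize}
\item For the vague topology, Theorem \ref{T1} gives a necessary and sufficient condition, with no assumption on moments, on the rate of migration, or on the speed at which $\alpha_n\to\infty$. It also identifies the set of all limits, which is strictly larger than the family constructed in \cite{Be3}.
\item For the partition together with the total population, Theorem \ref{T2} removes the assumption of infinite variation from the theorem of \cite{Be3} and proves a converse. Convergence to a nonzero limit is equivalent to convergence of the random walks, up to one scalar normalization which cannot be dispensed with.
\item For the $\ell^1$ topology, Theorem \ref{T3} shows that the ranked colony sizes converge to a nonzero limit \emph{if and only if} the assumptions of \cite{Be3} hold. The limit then determines the bivariate L\'evy process, and the genealogical forest of the colonies converges in $\ell^1$ as well.
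\end{itemize}
Supercritical processes are covered on the event of extinction (Corollary \ref{C1}).

The paper is organized as follows. Section \ref{sec2} recalls from \cite{Be3} the equation solved by the cumulant of the partition. Passing to the limit in this equation is Bertoin's method, and we use it throughout.

Section \ref{sec3} deals with random walks. Its first point is that the walk which encodes the forest of colonies is always relatively compact when it is run on its own time scale. Its second point is a limit theorem for passage times which is valid for both types of variation.

In Section \ref{sec4} we construct the limiting point measures, and determine how much of the underlying L\'evy process can be recovered from their law. This is what allows us to turn compactness into necessary conditions.

The three theorems are stated and proved in Section \ref{sec5}. Section \ref{sec6} contains two examples. The first treats neutral mutations at frequencies higher than those allowed in \cite{Be3}, and the second shows that Theorem \ref{T2} is sharp.

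\section{Preliminaries on colonies and cumulants}\label{sec2}

Let $(\xi^\h,\xi^\m)$ take values in $\Z_+^2$ and put $\xi=\xi^\h+\xi^\m$. Except in Corollary \ref{C1}, we assume that
\begin{equation}\label{sub}
\E(\xi)\le 1\quad\text{and}\quad \P(\xi=1)<1 .
\end{equation}
Then $\P(\xi=0)>0$ and the total population $\zeta$ is finite a.s. The ancestors occupy distinct sites. The partition into colonies is the point measure $\cP$ which has one atom at the size of each colony, so that $\zeta=\langle\cP,\Id\rangle$.

Let $C$ be the size of the colony of a given ancestor and $M$ the number of migrant children of its members. The colonies form a Galton--Watson forest whose vertices carry independent copies of $(C,M)$, where $M$ is the number of daughter colonies \cite{Be1,Be2}. This forest is finite, so $\E(M)\le1$ and $\P(M=0)>0$.

Given independent copies $(\xi^\h_i,\xi^\m_i)$ of $(\xi^\h,\xi^\m)$, set
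\[
S^\h_k=\sum_{i\le k}(\xi^\h_i-1),\qquad S^\m_k=\sum_{i\le k}\xi^\m_i,\qquad S_k=S^\h_k+S^\m_k,\qquad \tau_j=\min\{k:S^\h_k=-j\}.
\]
The following facts are Lemmas 1 and 2 and formula (1) of \cite{Be3}, and Proposition 1 of \cite{Be2}.

\begin{lemma}[Bertoin]\label{L1}
Suppose that there are $n$ ancestors.

\textup{(i)} The pairs $(\tau_j-\tau_{j-1},S^\m_{\tau_j}-S^\m_{\tau_{j-1}})$ are independent copies of $(C,M)$, and $\cP$ has the law of $\sum_{j\le\gamma}\delta_{\tau_j-\tau_{j-1}}$, where $\gamma=\min\{j:S_{\tau_j}=-n\}$.

\textup{(ii)} $\P(C=k,M=l)=k^{-1}\P(S^\h_k=-1,S^\m_k=l)$.

\textup{(iii)} For $f:\N\to\R_+$ one has $\E(\e^{-\langle\cP,f\rangle})=\e^{-nK}$, where $K$ is the only nonnegative solution of $\e^{-K}=\E(\e^{-f(C)-KM})$.
\end{lemma}

From now on we are given a sequence of such models and a sequence of positive integers $\alpha_n\to\infty$. The $n$th model has $n$ ancestors, and its variables receive an index $n$. Everything below remains valid when $n$ runs through a subsequence. We write $\tP_n$ for the image of $\cP_n$ by $x\mapsto x/\alpha_n$, and
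\[
\kappa_n(f)=-\ln\E\bigl(\e^{-\langle\tP_n,f\rangle}\bigr)
\]
for its cumulant. Convergence in distribution is denoted by $\Longrightarrow$. For random measures it refers to the vague topology on Radon measures on $(0,\infty)$. Convergence to a given random measure is equivalent to the convergence of the cumulants on the set $C_c^+$ of nonnegative continuous functions with compact support in $(0,\infty)$; see \cite[Theorem 16.16]{Ka}.

For $\lambda>0$ and $g\ge0$, define
\begin{equation}\label{Gn}
\psi_n(\lambda)=\E\bigl(\e^{-\lambda(M_n-1)/n}\bigr)-1,\qquad
G_n(\lambda,g)=\frac{\E\bigl(g(C_n/\alpha_n)\,\e^{-\lambda(M_n-1)/n}\bigr)}{\psi_n(\lambda)} .
\end{equation}
We have $\psi_n(\lambda)>0$ because $\e^{-y}>1-y$ for $y\ne0$. Lemma \ref{L1}(ii) expresses both quantities in terms of the reproduction law.

Say that a function \emph{changes sign at} $z\ge0$ if it is negative on $(0,z)$ and positive on $(z,\infty)$. This is the case if it is continuous on $\R_+$, nonpositive at $0$, positive near infinity, and vanishes only at $z$. By Lemma \ref{L1}(iii), the function
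\begin{equation}\label{hn}
h_{n,f}(\lambda)=\E\bigl(\e^{-f(C_n/\alpha_n)-\lambda(M_n-1)/n}\bigr)-1=\psi_n(\lambda)\bigl(1-G_n(\lambda,1-\e^{-f})\bigr)
\end{equation}
changes sign at $\kappa_n(f)$. We shall often use the following obvious fact.
\begin{quote}
(Z) If $h_n$ changes sign at $z_n$, $h$ changes sign at $z$, and $h_n\to h$ pointwise on $(0,\infty)$, then $z_n\to z$.
\end{quote}

\section{Random walks, compactness and passage times}\label{sec3}

Put $w(y)=\e^{-y}-1+y$. By a \emph{mechanism} we mean a function on $\R_+$, not identically zero, of the form
\begin{equation}\label{mech}
\psi(\lambda)=m\lambda+b\lambda^2+\int_{(0,\infty)}w(\lambda y)\,\Pi(\dd y),
\end{equation}
where $m,b\ge0$ and $\int(y\wedge y^2)\Pi(\dd y)<\infty$. Mechanisms are convex increasing bijections of $\R_+$, analytic on $(0,\infty)$. They are exactly the nonnegative and nonzero Laplace exponents $\ln\E(\e^{-\lambda W_1})$ of L\'evy processes $W$ with no negative jumps. Such a process reaches every negative level a.s., and it has infinite variation if and only if $\psi(\lambda)/\lambda\to\infty$; see \cite[Chapter VII]{LP}.

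The next lemma is a form of the classical compactness argument by canonical measures \cite[Chapter XVII]{Fe}.

\begin{lemma}\label{L2}
Let $D_n\ge-1/n$ be random variables with $\E(D_n)\le0$ and $\P(D_n=0)<1$. Set $u_n(\lambda)=\E(\e^{-\lambda D_n})-1$ and $N_n=1/u_n(1)$. Then
\begin{equation}\label{three}
N_n\bigl(|\E(D_n)|+\E(|D_n|\wedge D_n^2)\bigr)\le3 .
\end{equation}
Every subsequence contains another one along which $N_nu_n$ converges locally uniformly to a mechanism, and $N_n\P(D_n\in\cdot)$ converges vaguely on $(0,\infty)$ to its L\'evy measure.
\end{lemma}

\begin{proof}
We have $u_n(\lambda)=\lambda|\E(D_n)|+\E(w(\lambda D_n))$, and $|y|\wedge y^2\le3w(y)$ for $y\ge-1$. This gives \eqref{three}. It also shows that
\[
\rho_n(\dd y)=N_nw(y)\P(D_n\in\dd y)+N_n|\E(D_n)|\,\delta_\infty(\dd y)
\]
is a probability measure on the compact space $[-1,\infty]$, and that $N_nu_n(\lambda)=\int k_\lambda\,\dd\rho_n$. Here $k_\lambda(y)=w(\lambda y)/w(y)$, extended continuously by $k_\lambda(0)=\lambda^2$ and $k_\lambda(\infty)=\lambda$.

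Extract a subsequence along which $\rho_n$ converges weakly. The limit $\rho$ is carried by $[0,\infty]$. Thus $N_nu_n$ converges to \eqref{mech} with $m=\rho(\{\infty\})$, $b=\rho(\{0\})$ and $\Pi(\dd y)=\rho(\dd y)/w(y)$, and the vague convergence holds too. The limit equals $1$ at $\lambda=1$. The convergence is locally uniform because the functions are increasing and their limit is continuous.
\end{proof}

We now turn to the regime of \cite{Be3}, namely
\begin{equation}\label{R}
n^{-1}\bigl(S^\h_{n,\alpha_n},S^\m_{n,\alpha_n}\bigr)\Longrightarrow(X^\h_1,X^\m_1).
\end{equation}
Any such limit is the value at time $1$ of a L\'evy process $(X^\h,X^\m)$ whose jumps lie in $\R_+^2$, and $X^\m$ is a subordinator. Put $X=X^\h+X^\m$ and, for $z,r\ge0$,
\[
\Psi_n(z,r)=\alpha_n\ln\E\bigl(\e^{-z(\xi^\h_n-1)/n-r\xi^\m_n/n}\bigr),\qquad \Psi(z,r)=\ln\E\bigl(\e^{-zX^\h_1-rX^\m_1}\bigr).
\]
Let $D=(\xi_n^\h-1)/n$. By the convergence criterion for i.i.d.\ arrays \cite[Corollary 15.16]{Ka}, the sequences $\alpha_n\E(D;D\le r_0)$ and $\alpha_n\E(D^2;D\le r_0)$ are bounded for some $r_0>1$. As $D\ge-1$, Taylor's formula gives $\sup_n\Psi_n(z,0)<\infty$ for every $z$. By uniform integrability, \eqref{R} therefore implies
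\begin{equation}\label{Psi}
\Psi_n(z,r)\to\Psi(z,r),\qquad z,r\ge0 .
\end{equation}
This argument does not use \eqref{sub}.

We say that \emph{regime} (R) holds if \eqref{R} holds and $X$ is not identically zero. No condition is put on the variation of $X$ or on $\alpha_n/n$. Since $\Psi_n(z,0)\ge\Psi_n(z,z)\ge0$, both $z\mapsto\Psi(z,0)$ and $z\mapsto\Psi(z,z)$ are then mechanisms. Set
\[
T_s=\inf\{t:X^\h_t<-s\},\qquad Y_s=X^\m_{T_s},\qquad W_s=X_{T_s}=Y_s-s .
\]
By the strong Markov property, $(T,Y)$ is a bivariate subordinator. Let $\Phi(q,r)=-\ln\E(\e^{-qT_1-rY_1})$, let $d_T$ be the drift of $T$, and let $\Lambda$ be the restriction to $(0,\infty)\times\R_+$ of the L\'evy measure of $(T,Y)$. Thus
\begin{equation}\label{LK}
\Phi(q,r)=\Phi(0,r)+d_Tq+\int(1-\e^{-qx})\e^{-ry}\,\Lambda(\dd x\,\dd y).
\end{equation}
The following statement extends Lemma 3 and Corollary 1 of \cite{Be3}.

\begin{lemma}\label{L3}
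Suppose that regime \textup{(R)} holds.

\textup{(i)} For $q,r\ge0$, the function $\Psi(\cdot,r)-q$ vanishes only at $\Phi(q,r)$ and changes sign there. Moreover
\[
n\,\E\bigl(1-\e^{-qC_n/\alpha_n-rM_n/n}\bigr)\to\Phi(q,r).
\]

\textup{(ii)} The Laplace exponent $\psi(\lambda)=\lambda-\Phi(0,\lambda)$ of $W$ is a mechanism, and $n\psi_n\to\psi$. In the sense of weak convergence of finite measures on $\R_+^2$,
\[
n(1-\e^{-x})\,\P(C_n/\alpha_n\in\dd x,\,M_n/n\in\dd y)\to d_T\,\delta_{(0,0)}+(1-\e^{-x})\Lambda(\dd x\,\dd y).
\]

\textup{(iii)} One has $d_T=0$ if and only if $X$ has infinite variation. In that case $\alpha_n/n\to\infty$, the first marginal of $\Lambda$ is infinite and has no atoms, and $\Phi(q,r)=\int(1-\e^{-qx-ry})\Lambda(\dd x\,\dd y)$.
\end{lemma}

\begin{proof}
(i) If $d_\m$ is the drift of $X^\m$ and $\pi$ the L\'evy measure of $(X^\h,X^\m)$, then $\Psi(z,0)-\Psi(z,r)=d_\m r+\int\e^{-zu}(1-\e^{-rv})\pi(\dd u\,\dd v)$. Hence
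\begin{equation}\label{diff}
0\le\Psi(z,0)-\Psi(z,r)\le-\Psi(0,r).
\end{equation}
So $\Psi(\cdot,r)-q$ is nonpositive at $0$ and tends to infinity. If $z$ is one of its zeros, then $\exp(-zX^\h_t-rX^\m_t-qt)$ is a martingale, bounded up to time $T_1$, and optional stopping gives $z=\Phi(q,r)$. The same argument for the random walks stopped at $\tau_1$ shows that $\Psi_n(\cdot,r)-q$ changes sign at $-n\ln\E(\e^{-qC_n/\alpha_n-rM_n/n})$. We conclude by \eqref{Psi} and (Z).

(ii) For $\lambda>0$ we have $\Psi(\lambda,\lambda)>0$, so $\lambda>\Phi(0,\lambda)$ and $\psi$ is a mechanism. The convergence $n\psi_n\to\psi$ follows from (i). By (i) again, the Laplace transforms of the measures in the statement converge to $\Phi(q+1,r)-\Phi(q,r)$. By \eqref{LK}, this is the Laplace transform of the announced limit.

(iii) Write $\chi=\Psi(\cdot,0)$, whose inverse function is $\Phi(\cdot,0)$. Then $d_T=\lim_{z\to\infty}z/\chi(z)$, which vanishes exactly when $X^\h$, or equivalently $X$, has infinite variation. Assume this from now on. The bound $\Psi_n(z,0)\le z\alpha_n/n$ shows that $\alpha_n/n\to\infty$. The measure $\Lambda$ is infinite because $\Phi(\cdot,0)$ is unbounded.

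Let $z_0=\Phi(q,0)$ and $z=\Phi(q,r)$. By convexity and \eqref{diff},
\[
0\le(z-z_0)\,\chi(z_0)/z_0\le\chi(z)-\chi(z_0)=\Psi(z,0)-\Psi(z,r)\le-\Psi(0,r).
\]
Thus $z-z_0\to0$ as $q\to\infty$. In view of \eqref{LK}, this means that $\Phi(0,r)=\int(1-\e^{-ry})\,\dd\Lambda$, and the formula for $\Phi$ follows.

Finally, differentiating $\chi(\Phi(q,0))=q$ gives $\int x\e^{-qx}\,\dd\Lambda=1/\chi'(\Phi(q,0))$. The denominator is a composition of two unbounded Bernstein functions. It is therefore the Laplace exponent of a possibly killed subordinator with strictly increasing paths (see \cite{SSV}). The potential measure of that subordinator has no atoms, and it is equal to $x\Lambda(\dd x\times\R_+)$.
\end{proof}

\section{Point measures built from marked L\'evy processes}\label{sec4}

Let $\psi$ be a mechanism with L\'evy measure $\Pi$. Let $\Lambda$ be a measure on $(0,\infty)\times\R_+$, and let $\Lambda^{(2)}$ be the restriction of its second marginal to $(0,\infty)$. We call the pair $(\psi,\Lambda)$ \emph{admissible} if
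\[
\Lambda^{(2)}\le\Pi\quad\text{and}\quad\Lambda(K\times\R_+)<\infty\ \text{ for every compact }K\subset(0,\infty).
\]
Let $\cN$ be a Poisson measure with intensity $\dd s\otimes\Lambda(\dd x\,\dd y)$, $s>0$. The L\'evy--It\^o construction provides a L\'evy process $W$ with exponent $\psi$ which jumps by $y$ at time $s$ for each atom $(s,x,y)$ of $\cN$, and whose Brownian part and remaining jumps are independent of $\cN$. We think of $x$ as a mark. For $a>0$ put
\[
\sigma_a=\inf\{s:W_s=-a\},\qquad \cM_a=\sum_{(s,x,y)\in\cN,\ s\le\sigma_a}\delta_x .
\]
Since $0<\sigma_a<\infty$, this is a Radon measure on $(0,\infty)$. Its total mass is a.s.\ infinite if $\Lambda$ is infinite, and a.s.\ finite otherwise.

The measures of \cite[Section 4]{Be3} correspond to the case where $W$ has finite variation. In particular, the pair $(\psi,\Lambda)$ of Lemma \ref{L3} is admissible, and for that pair $\cM_a$ is the point measure of the jumps of $T$ on $(0,\sigma_a]$.

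\begin{proposition}\label{P1}
Let $\eta\ge0$, and let $f\ge0$ be a Borel function with $\int(1\wedge f(x))\,\dd\Lambda<\infty$. The function
\begin{equation}\label{eq}
\lambda\mapsto\psi(\lambda)-\eta-\int(1-\e^{-f(x)})\e^{-\lambda y}\,\Lambda(\dd x\,\dd y)
\end{equation}
has a unique zero $\kappa\ge0$, where it changes sign, and $\E(\e^{-\langle\cM_a,f\rangle-\eta\sigma_a})=\e^{-a\kappa}$.
\end{proposition}

\begin{proof}
The function is continuous, strictly increasing, unbounded, and nonpositive at $0$. Let $A_s$ be the sum of $f(x)$ over the marks which have appeared by time $s$. Then $(W,A)$ is a L\'evy process, and \eqref{eq} equals $\ln\E(\e^{-\lambda W_1-A_1-\eta})$ by the L\'evy--Khintchine formula. So $\exp(-\kappa W_s-A_s-\eta s)$ is a martingale. It is bounded up to time $\sigma_a$, and we stop it there.
\end{proof}

Different pairs may produce the same law. The invariant which tells them apart is
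\[
G(\lambda,g)=\frac1{\psi(\lambda)}\int g(x)\e^{-\lambda y}\,\Lambda(\dd x\,\dd y),\qquad\lambda>0 .
\]
For each $\lambda$ this is a Radon measure in the variable $g$, so it is determined by its values on $C_c^+$.

\begin{proposition}\label{P2}
\textup{(i)} Two admissible pairs give the same law to $\cM_1$ if and only if they have the same function $G$.

\textup{(ii)} If $\Lambda$ is infinite, the law of $\cM_1$ determines $(\psi,\Lambda)$ up to a common positive factor.

\textup{(iii)} If $\Lambda$ is finite, the law of $\cM_1$ is produced by exactly one admissible pair $(\psi^*,\Lambda^*)$ such that $\psi^*(\lambda)=\lambda-\int(1-\e^{-\lambda y})\,\dd\Lambda^*$.
\end{proposition}

\begin{proof}
(i) Take $g\in C_c^+$ with $g\le1$, and $0<\varepsilon<1$. If $\int g\,\dd\Lambda=0$, the cumulant of $\cM_1$ at $f=-\ln(1-\varepsilon g)$ is zero. Otherwise $G(\cdot,g)$ is a decreasing analytic bijection of $(0,\infty)$, and by Proposition \ref{P1} this cumulant is the point where $G(\cdot,g)=1/\varepsilon$. Every $f\in C_c^+$ has this form, so $G$ determines the law. Conversely, letting $\varepsilon$ vary, the law determines $G(\cdot,g)$ on an interval, and hence everywhere by analyticity.

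(ii) Let $g_k\in C_c^+$ increase to $1$, so that $I_k=\int g_k\,\dd\Lambda\to\infty$. For every $\varepsilon>0$,
\[
\e^{-\lambda\varepsilon}\bigl(I_k-\Pi((\varepsilon,\infty))\bigr)\le\int g_k(x)\e^{-\lambda y}\,\dd\Lambda\le I_k .
\]
Hence $G(1,g_k)/G(\lambda,g_k)\to\psi(\lambda)/\psi(1)$. So $G$ determines $\psi$ up to a factor, and $\Lambda$ is recovered from $\psi G$ by Laplace inversion.

(iii) We may assume that the mass $|\Lambda|$ is positive. Put $L(\lambda)=\int\e^{-\lambda y}\,\dd\Lambda$. Then
\[
\psi(\lambda)-L(\lambda)=-|\Lambda|+\Bigl(m+\int y\,\dd\Lambda\Bigr)\lambda+b\lambda^2+\int w(\lambda y)\,(\Pi-\Lambda^{(2)})(\dd y).
\]
This function has a unique zero $\lambda_0>0$, and its derivative is a Bernstein function. So is the Wiener--Hopf factor
\[
B(\lambda)=\frac{\psi(\lambda)-L(\lambda)}{\lambda-\lambda_0}=\int_0^1(\psi-L)'\bigl(t\lambda+(1-t)\lambda_0\bigr)\,\dd t ,
\]
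and $B(0)=|\Lambda|/\lambda_0$. Therefore $1/B$ is the Laplace transform of a finite measure on $\R_+$ \cite{SSV}. Convolving $\Lambda$ with this measure in the variable $y$ yields a measure $\Lambda^*$ of mass $\lambda_0$, and
\[
\psi^*(\lambda):=\frac{\psi(\lambda)}{B(\lambda)}=\lambda-\lambda_0+\frac{L(\lambda)}{B(\lambda)}=\lambda-\int(1-\e^{-\lambda y})\,\dd\Lambda^* .
\]
As $\psi^*>0$ on $(0,\infty)$, the pair $(\psi^*,\Lambda^*)$ is admissible. It has the same function $G$ as $(\psi,\Lambda)$.

Conversely, any pair of this form which produces the law of $\cM_1$ has $\Lambda^*$ finite and satisfies $1/G(\lambda,1)-1=(\lambda-|\Lambda^*|)/\int\e^{-\lambda y}\,\dd\Lambda^*$. This identity determines $|\Lambda^*|$ and then $\psi^*$, whence also $\Lambda^*$.
\end{proof}

\begin{remark}
Part (iii) is an analytic counterpart of the fact that Poisson marks on a L\'evy tree span a Galton--Watson tree \cite[Theorem 3.2.1]{DLG}. Together with (ii), it shows that the law of $\cM_1$ lies outside the family of \cite{Be3} exactly when $\Lambda$ is infinite and $W$ has infinite variation. A simple instance is $\psi(\lambda)=\lambda^2$ and $\Lambda=\mu\otimes\delta_0$ with $\mu$ infinite, for which the cumulant is $(\int(1-\e^{-f})\,\dd\mu)^{1/2}$. Cox processes of this kind were met by Bertoin \cite{Be5} in the study of the largest offspring numbers in a critical branching process.
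\end{remark}

\section{Limit theorems and their converses}\label{sec5}

We begin with the vague topology. Given an admissible pair and positive numbers $N_n$, consider the condition
\begin{equation}\label{C}
N_n\psi_n(\lambda)\to\psi(\lambda),\qquad
N_n\E\bigl(g(C_n/\alpha_n)\e^{-\lambda M_n/n}\bigr)\to\int g(x)\e^{-\lambda y}\,\dd\Lambda
\end{equation}
for all $\lambda>0$ and $g\in C_c^+$.

\begin{theorem}\label{T1}
\textup{(i)} The sequence $(\tP_n)$ converges in distribution if and only if the quantity $G_n(\lambda,g)$ in \eqref{Gn} has a finite limit for all $\lambda>0$ and $g\in C_c^+$. In that case $\tP_n\Longrightarrow\cM_1$ and $G_n\to G$ for some admissible pair.

\textup{(ii)} Let $(\psi,\Lambda)$ be admissible, with $\Lambda$ infinite and $\psi(1)=1$. Then $\tP_n\Longrightarrow\cM_1$ if and only if \eqref{C} holds with $N_n=1/\psi_n(1)$.

\textup{(iii)} For every admissible pair and every sequence $\alpha_n\to\infty$, there are reproduction laws satisfying \eqref{sub} for which $\tP_n\Longrightarrow\cM_1$.
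\end{theorem}

The first two parts rest on the following dichotomy.

\begin{lemma}\label{L4}
\textup{(i)} Condition \eqref{C} implies that $G_n\to G$ and $\tP_n\Longrightarrow\cM_1$.

\textup{(ii)} Every subsequence contains another one along which one of the following holds. Either \eqref{C} is satisfied with $N_n=1/\psi_n(1)$ and some admissible pair, or there is $f\in C_c^+$ such that $G_n(1,1-\e^{-f})\to\infty$ and $\kappa_n(f)\to\infty$.
\end{lemma}

\begin{proof}
(i) The first claim is clear. For $f\in C_c^+$, the function $N_nh_{n,f}$ converges to \eqref{eq} with $\eta=0$. The second claim thus follows from (Z) and Proposition \ref{P1}.

(ii) Apply Lemma \ref{L2} to $D_n=(M_n-1)/n$, and pass to a subsequence along which $N_n\psi_n\to\psi$ and $N_n\P(D_n\in\cdot)\to\Pi$. Let $\Lambda_n$ be $N_n$ times the law of $(C_n/\alpha_n,M_n/n)$. By \eqref{three}, $\Lambda_n(\{y\ge2\})\le3$.

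Suppose first that $\Lambda_n(K\times\R_+)\to\infty$ along a further subsequence, for some compact $K\subset(0,\infty)$. Choose $f\in C_c^+$ with $f\ge1$ on $K$. For every $\lambda>0$,
\[
G_n(\lambda,1-\e^{-f})\ge\frac{(1-\e^{-1})\,\e^{-2\lambda}\,(\Lambda_n(K\times\R_+)-3)}{N_n\psi_n(\lambda)}\to\infty .
\]
By \eqref{hn}, $h_{n,f}(\lambda)$ is then eventually negative, so $\kappa_n(f)\to\infty$.

Otherwise $\Lambda_n(K\times\R_+)$ is bounded for every $K$. Along a further subsequence, $\Lambda_n$ converges vaguely on $(0,\infty)\times\R_+$ to a measure $\Lambda$ which is finite on each $K\times\R_+$. Since $\e^{-\lambda y}$ vanishes at infinity, \eqref{C} holds. Finally, for $g,v\in C_c^+$ with $g\le1$,
\[
\int g(x)v(y)\,\dd\Lambda\le\lim N_n\E\bigl(v(D_n+1/n)\bigr)=\int v\,\dd\Pi .
\]
Hence $\Lambda^{(2)}\le\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Each of the two conditions rules out the second alternative in Lemma \ref{L4}(ii). Under either of them, every subsequence therefore contains another one along which $\tP_n\Longrightarrow\cM_1$ and $G_n\to G$ for some admissible pair. By Proposition \ref{P2}(i), the limit law is the same for all these subsequences if and only if $G$ is.

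(ii) Sufficiency is Lemma \ref{L4}(i). Conversely, if $\tP_n\Longrightarrow\cM_1$, all the pairs supplied by Lemma \ref{L4}(ii) produce the law of $\cM_1$, and their mechanisms equal $1$ at $1$. They coincide with $(\psi,\Lambda)$ by Proposition \ref{P2}(ii).

(iii) Call a pair \emph{simple} if there is a finite measure $\nu$ on $\R_+^2$, with compact support and $\int y\,\dd\nu<1$, such that $\psi(\lambda)=\lambda-\int(1-\e^{-\lambda y})\,\dd\nu$ and $\Lambda$ is the restriction of $\nu$ to $\{x>0\}$. We treat simple pairs first.

Let $v_n=\alpha_n\wedge\sqrt n$ and $\varepsilon_n=v_n/\alpha_n$, and take $n$ large. With probability $1-\varepsilon_n$, an individual has a single child, who is a homebody. Otherwise we call it \emph{active}. An active individual receives a type $(x,y)$ with probability $\nu(\dd x\,\dd y)/n$, and then has $\lfloor v_nx\rfloor$ homebody and $\lfloor ny\rfloor$ migrant children. With the remaining probability it receives no type and has no children. The mean number of children of an active individual is at most $\int y\,\dd\nu+O(n^{-1/2})$, so \eqref{sub} holds.

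A colony is made of strings, each of which is a line of descent ending at its first active individual. The lengths of the strings are independent geometric variables with mean $\alpha_n/v_n$. If the string of the ancestor ends without a type, then $M_n=0$ and $C_n$ is the length of that string. This length exceeds $\eta\alpha_n$ with probability $(1-\varepsilon_n)^{\lfloor\eta\alpha_n\rfloor}$, which is $o(1/n)$ for each $\eta>0$, since either $\varepsilon_n=1$ or $\varepsilon_n\alpha_n=\sqrt n$.

If the string of the ancestor ends with type $(x,y)$, then with probability $1-O(v_n/n)$ none of the next $\lfloor v_nx\rfloor$ strings ends with a type. In that event $M_n=\lfloor ny\rfloor$, and $C_n$ is the total length of $1+\lfloor v_nx\rfloor$ strings. Divided by $\alpha_n$, this total has mean $x+O(1/v_n)$ and variance $O(1/v_n)$. So, given the type, $(C_n/\alpha_n,M_n/n)\to(x,y)$ in probability. Integrating against $\nu$ gives \eqref{C} with $N_n=n$, and Lemma \ref{L4}(i) applies.

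Now let $(\psi,\Lambda)$ be any admissible pair, with $\psi$ as in \eqref{mech}. Restrict $\Lambda+\delta_0\otimes(\Pi-\Lambda^{(2)})$ to $[0,k]^2\setminus[0,1/k)^2$, add the mass $2bk^2$ at $(0,1/k)$, and call the resulting finite measure $\nu_k$. Consider the pair formed by
\[
\lambda\mapsto(m+1/k)\lambda+\int w(\lambda y)\,\dd\nu_k
\]
and the restriction of $\nu_k$ to $\{x>0\}$. It becomes simple after division by $m+1/k+\int y\,\dd\nu_k$, which does not affect the law of its point measure $\cM_1^{(k)}$. For $f\in C_c^+$, the corresponding functions \eqref{eq} converge as $k\to\infty$ to that of $(\psi,\Lambda)$. By (Z), $\cM_1^{(k)}\Longrightarrow\cM_1$. Convergence in distribution is metrizable, so it suffices to use for the $n$th model the construction above with $k=k(n)$ tending to infinity slowly enough.
\end{proof}

We next keep track of the total population $\zeta_n$ as well. In regime (R), $\cM_1$ and $\sigma_1$ refer to the pair $(\psi,\Lambda)$ of Lemma \ref{L3}.

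\begin{theorem}\label{T2}
\textup{(i)} In regime \textup{(R)},
\[
(\tP_n,\zeta_n/\alpha_n)\Longrightarrow(\cM_1,T_{\sigma_1}),\qquad\text{and}\qquad T_{\sigma_1}=\langle\cM_1,\Id\rangle+d_T\sigma_1 .
\]

\textup{(ii)} The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The sequence $(\tP_n)$ converges in distribution to a measure which is not a.s.\ zero, and $(\zeta_n/\alpha_n)$ converges in distribution on $\R_+$.
\item[\textup{(b)}] For some sequence $(c_n)$ in a compact subset of $(0,\infty)$, the pair $n^{-1}(c_nS^\h_{n,\alpha_n},S_{n,\alpha_n})$ converges in distribution to a pair whose first coordinate is not a.s.\ constant.
\end{enumerate}
\end{theorem}

The term $d_T\sigma_1$ is the part of the population that lives in colonies of size $o(\alpha_n)$. Replacing the $n$ ancestors by $a(n)\sim an$ ancestors multiplies all cumulants by $a(n)/n$, and hence replaces $(\cM_1,\sigma_1)$ by $(\cM_a,\sigma_a)$. Thus part (i) contains Theorem 2 of \cite{Be3}.

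The converse requires two steps. The first is that the mere presence of macroscopic colonies forces the random walks to be tight.

\begin{lemma}\label{L5}
Under condition \textup{(a)} of Theorem \ref{T2}, every subsequence contains another one along which regime \textup{(R)} holds.
\end{lemma}

\begin{proof}
The limit of $\zeta_n/\alpha_n$ is not a.s.\ zero, since otherwise $\tP_n\Longrightarrow0$. So $\phi_n=\kappa_n(\Id)$ converges to some $\phi\in(0,\infty)$. Apply Lemma \ref{L2} to $D_n=(\xi_n-1)/n$. Decomposing the progeny of one ancestor at the first generation gives $1+u_n(\phi_n)=\e^{1/\alpha_n}$. Along a subsequence, $u_n(\phi_n)/u_n(1)$ has a positive limit. Hence $\alpha_nu_n(1)$ is bounded along it, and by \eqref{three},
\begin{equation}\label{bd}
\sup_n\alpha_n\bigl(|\E(D_n)|+\E(|D_n|\wedge D_n^2)\bigr)<\infty .
\end{equation}
Split the steps according to whether $D_n\le1$ or $D_n>1$. Kolmogorov's inequality for the former, once centered, and a first moment bound for the latter show that
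\begin{equation}\label{max}
n^{-1}\max_{k\le A\alpha_n}|S_{n,k}|\quad\text{is tight for every }A>0 .
\end{equation}

We claim that $\alpha_n\E(1\wedge(\xi_n^\m/n))$ is bounded. Suppose that it tends to infinity along a further subsequence. Fix $A,\varepsilon>0$ and put $k_n=\lfloor\varepsilon\alpha_n\rfloor$. Then
\[
\E\bigl(\exp(-S^\m_{n,k_n}/n)\bigr)\le\exp\bigl(-\tfrac12k_n\E(1\wedge(\xi^\m_n/n))\bigr)\to0 .
\]
The interval $[0,A\alpha_n]$ contains a bounded number of blocks $[ik_n,(i+1)k_n]$. So the smallest increment of $S^\m_{n,\cdot}/n$ over these blocks tends to infinity in probability.

Use the representation in Lemma \ref{L1}(i). If $\zeta_n\le A\alpha_n$ and the $j$th colony has size at least $2k_n$, then $[\tau_{j-1},\tau_j]$ contains one of the blocks. But the increment of $S^\m_{n,\cdot}$ over $[\tau_{j-1},\tau_j]$ is
\[
1+S_{n,\tau_j}-S_{n,\tau_{j-1}}\le1+2\max_{k\le A\alpha_n}|S_{n,k}| .
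\]
By \eqref{max}, the probability that $\zeta_n\le A\alpha_n$ and some colony has size at least $2k_n$ therefore tends to $0$. Since $\zeta_n/\alpha_n$ is tight and $A,\varepsilon$ are arbitrary, $\tP_n\Longrightarrow0$ along this subsequence. This contradicts (a) and proves the claim.

Moreover $\alpha_n\E(\xi^\m_n/n;\xi^\m_n>n)\le2\alpha_n\E(D_n;D_n\ge1)$, which is bounded by \eqref{bd}. So $\E(S^\m_{n,\alpha_n}/n)$ is bounded. Together with \eqref{max}, this shows that \eqref{R} holds along a further subsequence. Finally $\Psi_n(\phi_n,\phi_n)=1$, so \eqref{Psi} gives $\Psi(z,z)\ge1$ for $z>\phi$. Thus $X$ is not identically zero.
\end{proof}

The second step is to recover the L\'evy process from the limit.

\begin{lemma}\label{L6}
Consider two instances of regime \textup{(R)}, the second one being marked with hats. Suppose that they give the same law to $\cM_1$, and the same law to $T_{\sigma_1}$. Then $(\hat X^\h,\hat X)$ has the law of $(cX^\h,X)$, where $c=\psi(1)/\hat\psi(1)$. If $X$ has infinite variation, then $c=1$.
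\end{lemma}

\begin{proof}
For $q,\lambda>0$, formula \eqref{LK} gives
\[
Q(q,\lambda):=\frac{\Phi(q,\lambda)-\lambda}{\psi(\lambda)}=q\,\frac{d_T}{\psi(\lambda)}+G(\lambda,1-\e^{-q\,\Id})-1 .
\]
We have $G=\hat G$ by Proposition \ref{P2}(i). Apply Proposition \ref{P1} with $f=q\,\Id$ and $\eta=qd_T$. It shows that $\phi(q)=-\ln\E(\e^{-qT_{\sigma_1}})$ is the unique solution $\lambda$ of
\begin{equation}\label{fix}
\Phi(q,\lambda)=\lambda,\qquad\text{that is,}\qquad\Psi(\lambda,\lambda)=q .
\end{equation}
Thus $\phi=\hat\phi$ is a bijection of $(0,\infty)$, and both $Q$ and $\hat Q$ vanish at $(q,\phi(q))$. It follows that $d_T/\psi=\hat d_T/\hat\psi$, and hence $Q=\hat Q$.

By \eqref{LK}, $\Phi(q,0)\le\Phi(q,\lambda)\le\Phi(q,0)+\lambda$, and $\Phi(q,0)\to\infty$ as $q\to\infty$. Therefore $Q(q,1)/Q(q,\lambda)\to\psi(\lambda)/\psi(1)$. We deduce that $\psi=c\hat\psi$, and so
\[
\Phi(q,\lambda)-\lambda=c\bigl(\hat\Phi(q,\lambda)-\lambda\bigr).
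\]
Given $u,\lambda>0$, take $q=\Psi(\lambda+cu,\lambda)$, which is positive because $\lambda>\Phi(0,\lambda)$. Then $\Phi(q,\lambda)=\lambda+cu$, so $\hat\Phi(q,\lambda)=\lambda+u$ and $\hat\Psi(\lambda+u,\lambda)=q$. In other words,
\[
\E\bigl(\e^{-u\hat X^\h_1-\lambda\hat X_1}\bigr)=\E\bigl(\e^{-ucX^\h_1-\lambda X_1}\bigr),\qquad u,\lambda>0 ,
\]
which proves the first assertion. In particular $X^\m+(1-c)X^\h$ has the law of the subordinator $\hat X^\m$. If $X^\h$ has infinite variation, this forces $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) The formula for $T_{\sigma_1}$ is the decomposition of $T$ into drift and jumps. Let $f\in C_c^+$, $q\ge0$ and $F=f+q\,\Id$. By Lemma \ref{L3}(i)--(ii) and \eqref{LK},
\begin{align*}
\lim_{n\to\infty}nh_{n,F}(\lambda)&=\lambda-\Phi(q,\lambda)-\int(1-\e^{-f(x)})\e^{-qx-\lambda y}\,\dd\Lambda\\
&=\psi(\lambda)-qd_T-\int(1-\e^{-F(x)})\e^{-\lambda y}\,\dd\Lambda .
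\end{align*}
By (Z) and Proposition \ref{P1}, $\E(\e^{-\langle\tP_n,f\rangle-q\zeta_n/\alpha_n})\to\E(\e^{-\langle\cM_1,f\rangle-qT_{\sigma_1}})$. This proves the joint convergence.

(ii) Assume (b), and let $(H,X)$ be the L\'evy process whose value at time $1$ is the limit. Along a subsequence where $c_n\to c$, \eqref{R} holds with $X^\h=H/c$. If $X$ were zero, then $X^\h=-X^\m$ would be nonincreasing with no negative jumps, and hence deterministic. So regime (R) holds and part (i) applies.

Changing $c$ amounts to a linear change of the variable $s$ in $(T_s,X_{T_s})$. This alters neither $T_{\sigma_1}$ nor the jumps of $T$ before $\sigma_1$. The limit is thus the same for all subsequences. It is not a.s.\ zero, because $\Lambda=0$ would make $\Phi(\cdot,0)$ and $\Psi(\cdot,0)$ linear, and $H$ deterministic.

Now assume (a), and set $c_n=n\psi_n(1)$. By Lemmas \ref{L5} and \ref{L3}(ii), every subsequence contains another one along which regime (R) holds, $c_n\to\psi(1)\in(0,\infty)$, and
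\[
n^{-1}(c_nS^\h_{n,\alpha_n},S_{n,\alpha_n})\Longrightarrow(\psi(1)X^\h_1,X_1).
\]
By part (i) and Lemma \ref{L6}, the law of this limit does not depend on the subsequence. If $X^\h$ were deterministic, we would have $\Lambda=0$ and $\cM_1=0$. Hence (b) holds.
\end{proof}

Our last theorem concerns convergence in $\ell^1$, which forbids any loss of mass to small colonies. To state it, label the colonies by words in $\U=\bigcup_{k\ge1}\N^k$. The colonies of the ancestors are labelled $1,\dots,n$, and the daughters of colony $u$ are labelled $u1,u2,\dots$. In both cases we follow the decreasing order of sizes and break ties at random. Let $x_n(u)$ be the size of colony $u$ divided by $\alpha_n$, and $y_n(u)$ its number of daughters divided by $n$. Both are zero if the label is not used.

The limit is a version with two coordinates of the tree-indexed branching process of \cite{Be2}. Suppose that (R) holds and $X$ has infinite variation, and put $y(\varnothing)=1$. Given the first $k\ge0$ generations, the sequences $((x(ui),y(ui)):i\ge1)$ for $u\in\N^k$ are independent. Each of them lists the atoms of a Poisson measure with intensity $y(u)\Lambda$ in the decreasing order of their first coordinates, and consists of zeros if $y(u)=0$. By Lemma \ref{L3}(iii), this ranking is well defined.

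\begin{theorem}\label{T3}
The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The colony sizes, divided by $\alpha_n$ and ranked in decreasing order, converge in distribution in $\ell^1$ to a sequence which is not a.s.\ zero.
\item[\textup{(b)}] The convergence \eqref{R} holds and $X$ has infinite variation.
\item[\textup{(c)}] The forest $(x_n(u):u\in\U)$ converges in distribution in $\ell^1(\U)$ to a limit which is not a.s.\ zero.
\end{enumerate}
In that case $\alpha_n/n\to\infty$, the limit in \textup{(c)} is $(x(u):u\in\U)$, and the limit in \textup{(a)} is the ranked sequence of the atoms of $\cM_1$. The law of this sequence determines that of $(X^\h,X^\m)$.
\end{theorem}

\begin{proof}
Decreasing rearrangement is a contraction for the $\ell^1$ norm, so (c) implies (a).

Assume (a). Then $(\tP_n,\zeta_n/\alpha_n)$ converges to a pair of the form $(\cM,\langle\cM,\Id\rangle)$, where $\cM$ is not a.s.\ zero. By Lemma \ref{L5}, every subsequence contains another one along which (R) holds. Theorem \ref{T2}(i) then gives $d_T\sigma_1=0$, so $d_T=0$, and $X$ has infinite variation by Lemma \ref{L3}(iii). By Lemma \ref{L6}, the law of $(X^\h,X^\m)$ is determined by that of $\cM$. In particular it does not depend on the subsequence. This proves (b), and Lemma \ref{L3}(iii) gives $\alpha_n/n\to\infty$.

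Assume (b). Take $k_n$ independent copies of $(C_n/\alpha_n,M_n/n)$, where $k_n/n\to a\ge0$, and rank them by their first coordinates. Suppose that $a>0$. By Lemma \ref{L3}(ii)--(iii) and the Poisson approximation, the copies lying in $\{x>\varepsilon\}$ converge to the atoms there of a Poisson measure with intensity $a\Lambda$, for every $\varepsilon>0$. That Poisson measure has infinitely many atoms, with distinct first coordinates. So the ranked sequence converges in the sense of finite-dimensional distributions. If $a=0$, the sum of all the copies tends to $(0,0)$ in probability by Lemma \ref{L3}(i), and the same conclusion holds. The branching property and an induction on generations now show that $(x_n,y_n)\Longrightarrow(x,y)$ for the product topology.

It remains to check that no mass is lost. Fix $q>0$ and let $\lambda_k=-\ln\E(\exp(-q\sum_{1\le|u|\le k}x(u)))$. Then $\lambda_0=0$, and by Campbell's formula and Lemma \ref{L3}(iii),
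\[
\lambda_{k+1}=\int(1-\e^{-qx-\lambda_ky})\,\dd\Lambda=\Phi(q,\lambda_k).
\]
So $\lambda_k$ increases to the solution of \eqref{fix}, and $\sum_ux(u)$ has the law of $T_{\sigma_1}$. By Theorem \ref{T2}(i), this is also the limit law of $\sum_ux_n(u)=\zeta_n/\alpha_n$.

Let $(x,Z)$ be a subsequential limit in distribution of $(x_n,\sum_ux_n(u))$ in $\R_+^\U\times\R_+$. By Skorokhod's representation we may assume that the convergence is almost sure. Fatou's lemma gives $\sum_ux(u)\le Z$. The two sides have the same law, so they are equal a.s. Scheff\'e's lemma then yields $x_n\to x$ in $\ell^1(\U)$, which proves (c).
\end{proof}

\begin{remark}
The $\ell^1$ topology in (a) cannot be replaced by the vague topology, even if the limit is known to be one of those in \cite{Be3}. Indeed, by Theorem \ref{T1}(iii), each of them can be obtained with $\alpha_n=o(n)$.
\end{remark}

We finally drop assumption \eqref{sub}. Suppose that $\P(\xi_n=0)>0$, and let $\varrho_n$ be the extinction probability for one ancestor. Conditioning on extinction gives a model of the same kind, with reproduction law $\varrho_n^{i+j-1}\P(\xi^\h_n=i,\xi^\m_n=j)$. This law satisfies \eqref{sub}, so the three theorems apply to it. Regime \eqref{R} is transformed as follows.

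\begin{corollary}\label{C1}
Let the reproduction laws be arbitrary. Suppose that \eqref{R} holds and that $\P(X_1<0)>0$, and let $\theta$ be the largest zero of $z\mapsto\Psi(z,z)$. Then $\P(\zeta_n<\infty)\to\e^{-\theta}$, and the models conditioned on extinction are in regime \textup{(R)} with exponent $\Psi(\theta+z,\theta+r)$. They therefore satisfy Theorem \ref{T2}\textup{(i)} and, if $X$ has infinite variation, the conclusions of Theorem \ref{T3}.
\end{corollary}

\begin{proof}
For large $n$ we have $\P(\xi_n=0)>0$. The functions $z\mapsto\Psi_n(z,z)$ and $z\mapsto\Psi(z,z)$ vanish at $0$, tend to infinity, and are linear or strictly convex. They change sign at $\theta_n=-n\ln\varrho_n$ and $\theta$ respectively. By \eqref{Psi} and (Z), $\theta_n\to\theta$, and $\P(\zeta_n<\infty)=\e^{-\theta_n}$. The first $\alpha_n$ steps of the walks of the conditioned model have density $\exp(-\theta_nS_{n,\alpha_n}/n)$ with respect to the original ones. These densities are bounded in $L^2$ by \eqref{Psi}. Hence \eqref{R} holds for the conditioned models, with the law of the limit weighted by $\e^{-\theta X_1}$.
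\end{proof}

\section{Examples}\label{sec6}

\subsection{Frequent neutral mutations}

Fix a variable $\xi$ with mean $1$ such that, for some $b>0$ and $1<\beta<2$,
\[
R(u):=\E\bigl((1-u)^\xi\bigr)-(1-u)\sim bu^\beta\qquad\text{as }u\to0+ .
\]
In the $n$th model, the number of children has the law of $\xi$, and each child is a migrant with probability $p=p_n$, independently of the others. The case $p_n\sim cn^{1-\beta}$ is treated in \cite[Section 6.1]{Be3}. We consider instead
\[
n^{\beta-1}p_n\to\infty,\qquad p_n\to p_\infty\in[0,1),
\]
and set $\alpha_n=\lfloor n/p_n\rfloor$ and $N_n=p_nn^\beta$. Note that $n\ll N_n\ll n^2$.

For $q,\lambda\ge0$, put $F=\E(\e^{-qpC_n/n-\lambda M_n/n})$ and $u=1-(1-p)F-p\e^{-\lambda/n}$. Decomposing at the first generation gives $F\e^{qp/n}=1-u+R(u)$, that is,
\[
F=\e^{-\lambda/n}-F\,\frac{\e^{qp/n}-1}{p}+\frac{R(u)}p .
\]
Since $\E(C_n)=1/p$ and $\E(M_n)=1$, both $1-F$ and $u$ are $O(1/n)$. Hence
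\[
F=1-\frac{q+\lambda}n+\frac{R(u)}p+O(n^{-2}),\qquad\frac{R(u)}p=O(1/N_n)=o(1/n).
\]
It follows that $nu\to\lambda+(1-p_\infty)q$, and then that
\[
N_n\Bigl(F-1+\frac{q+\lambda}n\Bigr)\to b\bigl(\lambda+(1-p_\infty)q\bigr)^\beta .
\]
Taking $q=0$ gives $N_n\psi_n(\lambda)\to\psi(\lambda)=b\lambda^\beta$. Let $\Lambda$ be the image of the L\'evy measure of $\psi$ by $y\mapsto((1-p_\infty)y,y)$. Taking second differences in $q$ shows that
\[
N_n(1-\e^{-x})^2\,\P(pC_n/n\in\dd x,\,M_n/n\in\dd y)\to(1-\e^{-x})^2\Lambda(\dd x\,\dd y)
\]
weakly, because the Laplace transforms converge. As $\alpha_n\sim n/p$, condition \eqref{C} holds.

Thus the colony sizes, divided by $n(1-p_n)/p_n$, converge to the jumps made by a stable process with exponent $b\lambda^\beta$ before it reaches $-1$. With this normalization the limit does not depend on $(p_n)$. By Proposition \ref{P2}(ii), it is not in the family of \cite{Be3}. It may be compared with \cite{Be4}, where the largest offspring number in the same branching process is shown to be of order $n$.

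\subsection{A normalization that cannot be removed}

Let $\alpha_n=n^2$, $n\ge3$ and $c\in\{1,2\}$, and take
\[
(\xi^\h_n,\xi^\m_n)=
\begin{cases}
(\lfloor cn/2\rfloor,\lfloor(2-c)n/2\rfloor)&\text{with probability }1/n^2,\\
(0,0)&\text{with probability }1/n,\\
(0,1)&\text{with probability }(c-1)/n,\\
(1,0)&\text{otherwise.}
\end{cases}
\]
These laws are subcritical. For fixed $c$, regime (R) holds with
\[
X^\h_t=c\,(J_t/2-t),\qquad X_t=J_t-t,
\]
where $J$ is a standard Poisson process. The variation is finite and $d_T=1/c$. By Theorem \ref{T2}(i), the limit has finitely many macroscopic colonies, and a positive fraction of the population lives outside them.

Now let $c=c(n)$ alternate between $1$ and $2$. Then \eqref{R} fails. However, condition (b) of Theorem \ref{T2} holds with $c_n=1/c(n)$, so the partition and the total population still converge. Hence the sequence $(c_n)$ cannot be omitted from that theorem.

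\end{document}
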